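\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\LARGE\bf Nonzero Leptonic $\theta_{13}$ from Discrete Symmetry:\\[4pt]
Three Higgs Doublets\\[4pt] Are Necessary and Sufficient\\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The leptonic mixing angle $\theta_{13}$ is small but not zero. We ask when the symmetry of a renormalizable Lagrangian, with no new charged fermions, can fix its value independently of the Yukawa couplings. With one or two Higgs doublets we prove that this is impossible. The proof covers every family group, with or without generalized $CP$, every vacuum, and any number of Higgs triplets, Higgs singlets and heavy neutrinos. With three doublets we construct, for each odd $n\ge3$, a model with a finite symmetry in which $\theta_{13}=\pi/n$ at tree level, at every global minimum of an open set of Higgs potentials. The lepton masses, the other two angles and the phases are arbitrary. The choice $n=21$ gives $\sin^2\theta_{13}=0.02221$, within $0.3\sigma$ of the measured value. The extra Higgs bosons have a $\mu-\tau$ coupling determined by $\theta_{23}$ and one ratio of vacuum expectation values.
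\end{abstract}

\newpage

All three angles of the lepton mixing matrix $U$ have now been measured. Let $e,\mu,\tau$ be the unit eigenvectors of ${\cal M}_l{\cal M}_l^\dagger$ and $u_{1,2,3}$ those of ${\cal M}_\nu{\cal M}_\nu^\dagger$, where ${\cal M}_l$ and ${\cal M}_\nu$ are the charged-lepton and Majorana neutrino mass matrices. Then
\begin{equation}
|U_{\alpha i}|=|\alpha^\dagger u_i|,\qquad
\sin\theta_{13}=|U_{e3}|,\qquad
\tan\theta_{23}=|U_{\mu3}/U_{\tau3}| .
\end{equation}
For normal ordering, a recent global fit \cite{nufit} gives $\sin^2\theta_{13}=0.02237^{+0.00052}_{-0.00060}$ and, at $3\sigma$,
\begin{equation}
|U|=\begin{pmatrix}
0.815-0.835 & 0.530-0.560 & 0.144-0.155\\
0.259-0.492 & 0.497-0.676 & 0.658-0.752\\
0.281-0.506 & 0.497-0.675 & 0.642-0.738
\end{pmatrix}.
\label{data}
\end{equation}

When only an upper bound on $\theta_{13}$ was known, Chen, Frigerio and Ma \cite{cfm} obtained $\theta_{13}=0$ from a $Z_2\times Z_2$ symmetry with two Higgs doublets (see also \cite{low1}). In their model $\theta_{23}$ comes from the charged leptons, $\theta_{12}$ comes from the neutrinos, and the masses may be arbitrary. One would like to do the same for the observed $\theta_{13}$. Obstacles are known for a single doublet \cite{lv}. Computer searches have also given negative results for Abelian groups \cite{low2}, and for two doublets with irreducible representations of subgroups of $U(3)$ of order up to 1025 \cite{scan}. They do not settle the general non-Abelian case, which was left open in \cite{low2}.

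In this paper we solve the problem for renormalizable theories with the gauge group and the charged fermions of the Standard Model. Any number of Higgs triplets, Higgs singlets and heavy singlet neutrinos is allowed, so that
\begin{equation}
{\cal M}_\nu={\cal M}_L-{\cal M}_D{\cal M}_R^{-1}{\cal M}_D^T .
\label{seesaw}
\end{equation}
Our results refer to the tree-level matrices ${\cal M}_l$ and ${\cal M}_\nu$. We say that a symmetry {\it fixes} $\theta_{13}$ if this angle does not change under small variations of the allowed Yukawa couplings of the lepton doublets, with ${\cal M}_R$ and the vacuum expectation values held constant. We show that {\it the least number of Higgs doublets with which a symmetry can fix $\theta_{13}$, in agreement with the data, is three.} We first give the model, in which $\theta_{13}$ is also insensitive to all the other couplings, and then prove that two doublets are not enough.

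\medskip

Let $n\ge3$ be odd and put $\theta=\pi/n$. Take lepton doublets $L_a=(\nu_a,l_a)$, Higgs doublets $\phi_a=(\phi_a^0,\phi_a^-)$ and heavy neutrinos $N_a$, with $a=0,1,2$, and charged singlets $l^c_{1,2,3}$. Add the neutral singlets
\begin{equation}
\begin{array}{ll}
\mbox{real scalars:} & \eta,\quad \sigma_j\ \ (j\bmod n),\quad \chi_m\ \ (m\bmod 2n),\\
\mbox{complex scalars:} & \rho_1,\quad\rho_2,\\
\mbox{fermions:} & N',\quad F_j\ \ (F_{j+n}\equiv-F_j).
\end{array}
\end{equation}
The symmetry group $G$ is generated by the rotation $R$ and the reflection $S$ of Table 1, by the Klein group
\begin{equation}
(L_1,\phi_1,\rho_1)\to-(L_1,\phi_1,\rho_1),\qquad
(L_2,\phi_2,\rho_2)\to-(L_2,\phi_2,\rho_2),
\label{klein}
\end{equation}
and by a separate sign change for each $j$ and each $m$,
\begin{equation}
(\sigma_j,F_j)\to-(\sigma_j,F_j),\qquad \chi_m\to-\chi_m .
\label{signs}
\end{equation}
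These operations only permute the fields and multiply them by roots of unity, so $G$ is finite. No soft breaking is introduced.

\begin{table}[htb]
\caption{Action of $R$ and $S$, with $(q_0,q_1,q_2)=(0,1,-1)$. The fields $l^c_{2,3}$ are invariant.}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
field & $R$ & $S$\\
\hline
$L_a$ & $\times\, e^{-iq_a\theta/2}$ & $1\leftrightarrow2$\\
$\phi_a,\ \rho_a$ & $\times\, e^{iq_a\theta/2}$ & $1\leftrightarrow2$\\
$N_a$ & $\times\, e^{iq_a\theta}$ & $1\leftrightarrow2$\\
$l^c_1$ & $\times\,1$ & $\times\,(-1)$\\
$N',\ \eta$ & $\times\,(-1)$ & $\times\,(-1)$\\
$\sigma_j,\ F_j$ & $\sigma_{j-1},\ F_{j-1}$ & $\sigma_{-j},\ -F_{-j}$\\
$\chi_m$ & $\chi_{m-1}$ & $\chi_{-m}$\\
\hline
\end{tabular}
\end{center}
\end{table}

By Eq.~(\ref{klein}), $L_a$ couples only to $\phi_a$ and its conjugate $\tilde\phi_a$, and $\rho_a$ has no Yukawa coupling. By Eq.~(\ref{signs}), $\chi_m$ has none either, and $F_j$ occurs only in $\sigma_jF_j$ and $F_jF_j$. After imposing $R$ and $S$, the most general Yukawa and mass terms are
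\begin{align}
-{\cal L}={}& f_1(L_1\phi_1-L_2\phi_2)l^c_1
+\sum_{b=2,3}\big[f_b(L_1\phi_1+L_2\phi_2)+g_bL_0\phi_0\big]l^c_b\nonumber\\
&+h(L_1\tilde\phi_1N_1+L_2\tilde\phi_2N_2)+h_0L_0\tilde\phi_0N_0\nonumber\\
&+MN_1N_2+\tfrac12M_0N_0N_0+\tfrac12M'N'N'+\tfrac12M_F\sum_{j=1}^{n}F_jF_j\nonumber\\
&+\sum_{j=1}^{n}\sigma_jF_j\big[\kappa_1(e^{-ij\theta}N_1-e^{ij\theta}N_2)+\kappa_2(-1)^jN'\big]
+\kappa_3\,\eta N_0N'+{\rm h.c.}
\label{lag}
\end{align}
Each term of the last sum has period $n$ in $j$, because $n$ is odd.

The vacuum has the following property, which we prove below. {\it In the space of all renormalizable $G$-invariant potentials, there is a nonempty open set for which every global minimum is equivalent, under $G$ and the gauge group, to one with}
\begin{equation}
\langle\phi_1^0\rangle=\langle\phi_2^0\rangle=v_1,\qquad
\langle\phi_0^0\rangle=v_0,\qquad
\langle\phi_a^-\rangle=0,\qquad
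\langle\sigma_j\rangle=0\quad(j\neq1),
\label{vac}
\end{equation}
{\it and with $v_0$, $v_1$, $\langle\sigma_1\rangle$ and $\langle\eta\rangle$ all nonzero.}

To find the resulting mixing, define
\begin{equation}
(\nu_\pm,l_\pm)=\frac{L_1\pm L_2}{\sqrt2},\quad
\nu'_\pm=\frac{e^{i\theta}\nu_1\pm e^{-i\theta}\nu_2}{\sqrt2},\quad
N_\pm=\frac{e^{-i\theta}N_1\pm e^{i\theta}N_2}{\sqrt2}.
\label{basis}
\end{equation}
Then $\nu_1N_1+\nu_2N_2=\nu'_+N_++\nu'_-N_-$ and $N_1N_2=(N_+^2-N_-^2)/2$, while $F_1$ couples to $N_-$ and not to $N_+$. The pair $(\nu'_+,N_+)$ therefore mixes with no other neutral fermion. In the bases $(l_-,l_0,l_+)$ and $(\nu'_-,\nu_0,\nu'_+)$,
\begin{equation}
{\cal M}_l=\begin{pmatrix}\sqrt2f_1v_1&0&0\\0&g_2v_0&g_3v_0\\0&\sqrt2f_2v_1&\sqrt2f_3v_1\end{pmatrix},\qquad
{\cal M}_\nu=\begin{pmatrix}A&D&0\\D&B&0\\0&0&C\end{pmatrix}.
\label{masses}
\end{equation}
The five entries of ${\cal M}_l$ are independent, and $C=-(hv_1^*)^2/M$. The upper block of ${\cal M}_\nu$ follows from a seesaw with Dirac masses $hv_1^*$ and $h_0v_0^*$. After $F_1$ and $N'$ are eliminated, the heavy mass matrix of $(N_-,N_0)$ in this seesaw is
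\begin{equation}
\begin{pmatrix}-M&0\\0&M_0\end{pmatrix}
-\frac1{M_FM'-\mu_2^2}
\begin{pmatrix}\mu_1^2M'&-\mu_1\mu_2\mu_3\\-\mu_1\mu_2\mu_3&\mu_3^2M_F\end{pmatrix},
\end{equation}
where $\mu_1=\sqrt2\kappa_1\langle\sigma_1\rangle$, $\mu_2=-\kappa_2\langle\sigma_1\rangle$ and $\mu_3=\kappa_3\langle\eta\rangle$. Its three entries can be set in turn by $\mu_1^2M'$, $\mu_3$ and $M_0$. Thus every invertible ${\cal M}_\nu$ of the above form occurs.

The textures of Eq.~(\ref{masses}) are those of Ref.~\cite{cfm}. As in that model, we order the masses so that the two unmixed states are the electron and the third neutrino. Here, however, the two matrices are written in different bases, and Eq.~(\ref{basis}) gives
\begin{equation}
U=\begin{pmatrix}1&0\\0&V_l\end{pmatrix}
\begin{pmatrix}\cos\theta&0&-i\sin\theta\\0&1&0\\-i\sin\theta&0&\cos\theta\end{pmatrix}
\begin{pmatrix}V_\nu&0\\0&e^{i\psi}\end{pmatrix},
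\end{equation}
with an arbitrary phase $\psi$ and arbitrary $2\times2$ unitary matrices $V_l$ and $V_\nu$. This is the standard parametrization of $U$, with its phases moved into the outer factors. It follows that
\begin{equation}
\theta_{13}=\frac{\pi}{n},
\label{result}
\end{equation}
while $\theta_{12}$, $\theta_{23}$, the three $CP$ phases and the six nonzero masses are free, for either neutrino ordering. For $n=19,21,23$ one has $\sin^2\theta_{13}=0.0271,\ 0.02221,\ 0.0185$. The data select $n=21$, i.e. $\theta_{13}=8.571^\circ$.

\medskip

We now prove Eq.~(\ref{vac}). Start from the invariant potential $V_0$ given by
\begin{align}
\frac{V_0}{\lambda_0}={}&\Big(\sum_j\sigma_j^2-w^2\Big)^2+\sum_{j<j'}\sigma_j^2\sigma_{j'}^2
+\Big(\sum_m\chi_m^2-w^2\Big)^2+\sum_{m<m'}\chi_m^2\chi_{m'}^2\nonumber\\
&+\sum_{j-m\,\not\equiv\,\pm1\ ({\rm mod}\ n)}\sigma_j^2\chi_m^2+(\eta^2-w^2)^2
+\sum_{a=1,2}\Big|\rho_a^2-\sum_me^{iq_am\theta}\chi_m^2\Big|^2\nonumber\\
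&+\sum_{a=1,2}|w\phi_a-\gamma\rho_a\phi_0|^2
+\Big(\sum_{a=0}^2\phi_a^\dagger\phi_a-v^2\Big)^2 ,
\label{V0}
\end{align}
with $\lambda_0,w,v,\gamma>0$. It is a sum of squares. At a zero, exactly one $\sigma_j$ and one $\chi_m$ are nonzero, and $j-m\equiv\pm1$. We use $R$ to set $m=0$, $S$ to set $j=1$, and Eqs.~(\ref{klein}) and (\ref{signs}) to adjust signs. In the unitary gauge for $\phi_0$, every zero is then equivalent to one of the two points
\begin{equation}
\sigma_1=\chi_0=\rho_1=\rho_2=\pm\eta=w,\qquad
\phi_1=\phi_2=\gamma\phi_0,\qquad
\phi_0^0=\frac{v}{\sqrt{1+2\gamma^2}} .
\label{points}
\end{equation}
The Hessian is positive definite at both. Indeed, if all the squared expressions in Eq.~(\ref{V0}) vanish to first order, then so do the variations of $\sigma$, $\chi$, $\eta$, $\rho$ and $\phi$, taken in this order. Moreover the quartic part of $V_0$ is strictly positive away from the origin.

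Let $V$ be any invariant potential whose couplings are close enough to those of $V_0$. Positivity of the quartic part confines its global minima to a fixed bounded region. There $V$ is uniformly close to $V_0$, so these minima lie near the zeros of $V_0$. Also, $V$ is strictly convex in a fixed small ball around each of the points (\ref{points}). Up to equivalence, a global minimum is therefore the only minimum in one of these balls. It must be left unchanged by any orthogonal transformation that fixes the center of the ball and preserves the value of $V$. Applying this to electromagnetism and to Eq.~(\ref{signs}), we find that $\phi_a^-$, $\sigma_{j\neq1}$ and $\chi_{m\neq0}$ vanish exactly.

The equality $\langle\phi_1^0\rangle=\langle\phi_2^0\rangle$ needs a further argument, since $S$ is broken by $\sigma_1$ and $\eta$. By Eq.~(\ref{signs}), $V$ depends on $\sigma_j$ and $\chi_m$ only through their squares. It has two more properties.

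(i) A product of $\phi$, $\rho$ and $\eta$ which multiplies $\sigma_j^2$ has degree at most two. It must be invariant under Eq.~(\ref{klein}) and under $R^n$, because these leave $\sigma_j$ unchanged. Since $\rho_a^2$ and $\eta$ are odd under $R^n$, only $\phi_a^\dagger\phi_a$, $|\rho_a|^2$ and $\eta^2$ qualify. By $R$, they multiply the full sum $\sum_j\sigma_j^2$. By $S$, these terms are then symmetric under $1\leftrightarrow2$.

(ii) The terms without $\sigma$ are even in $\eta$. A term odd in $\eta$ and free of $\chi$ acquires under $R$ a factor $-e^{ip\theta/2}$ with $|p|\le3$, which is not 1. If it contains $\chi$, then $R$ and Eq.~(\ref{klein}) allow only $\eta\sum_m(-1)^m\chi_m^2$, which is odd under $S$.

Consequently, once $\sigma_{j\neq1}=\chi_{m\neq0}=0$, the potential is invariant under the exchange
\begin{equation}
\phi_1\leftrightarrow\phi_2,\qquad\rho_1\leftrightarrow\rho_2,
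\label{exch}
\end{equation}
with $\sigma_1$, $\chi_0$ and $\eta$ held fixed. This exchange fixes the points (\ref{points}), hence also the minimum, and Eq.~(\ref{vac}) is proved. The positive Hessian also shows that no physical scalar is massless.

The angle is small because $\sigma$ and $\chi$ condense at neighboring positions on a ring with $n$ sites. If $\pm1$ in Eq.~(\ref{V0}) is replaced by $\pm d$, the same proof gives another open set of potentials, in which $|U_{e3}|=|\sin d\theta|$. The pattern of Ref.~\cite{cfm} is the case $d=0$.

\medskip

Could a different group, or a different set of triplets and singlets, achieve this with fewer doublets? From here on $G$ is an arbitrary group, finite or not, which may contain generalized $CP$ transformations. We may take it to be closed, since passing to the closure does not change the invariant couplings. Nothing is assumed about the vacuum expectation values or about the invertible matrix ${\cal M}_R$, so soft breaking is included. We prove the following. {\it Suppose that the charged-lepton masses have their observed values, that the neutrino masses are distinct, and that $|U|$ satisfies Eq.~(\ref{data}). If there are at most two Higgs doublets, then $G$ does not fix $\theta_{13}$.}

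Let ${\cal M}(z)=z_1Y_1+z_2Y_2+\dots$ be the charged-lepton mass matrix for values $z$ of the neutral doublet fields. Its value at the vacuum, $z=(v_1,v_2,\dots)$, is ${\cal M}_l$. Put $H(z)={\cal M}(z){\cal M}(z)^\dagger$ and $H={\cal M}_l{\cal M}_l^\dagger$. Invariance under $g\in G$ reads
\begin{equation}
g_L\,{\cal M}(z)\,g_R^{-1}={\cal M}(g_\phi z),\qquad
g_L\,H(z)\,g_L^{-1}=H(g_\phi z),
\label{inv}
\end{equation}
where $g_L,g_R,g_\phi$ are all unitary or, for generalized $CP$, all antiunitary. We call a unit vector $k$ an {\it invariant direction} if every $g_L$ maps it to a multiple of itself. We assume that $\theta_{13}$ is fixed and derive a contradiction.

The first step holds for any number of doublets: {\it an invariant direction is orthogonal to both $e$ and $u_3$.} Choose a basis with $k=(0,0,1)$, and let $E={\rm diag}(1,1,x)$ with $x$ real. This matrix commutes with every $g_L$, including the antiunitary ones. Each of the replacements
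\begin{equation}
{\cal M}_l\to E{\cal M}_l,\qquad {\cal M}_\nu\to E{\cal M}_\nu E
\label{scale}
\end{equation}
is thus produced by an allowed change of Yukawa couplings, and leaves $s=|U_{e3}|^2$ unchanged for $x$ near 1.

We use an algebraic remark. Let ${\cal H}(x)$ be a $3\times3$ matrix, polynomial in $x$ and Hermitian for real $x$, with distinct eigenvalues at $x=1$. The squared overlap of a constant unit vector $y$ with the eigenvector of a simple eigenvalue $\lambda$ is
\begin{equation}
\frac{Q(\lambda,x)}{\partial_\lambda P(\lambda,x)},\qquad
P=\det(\lambda-{\cal H}),\qquad Q=y^\dagger\,{\rm adj}(\lambda-{\cal H})\,y .
\end{equation}
Suppose that one overlap equals $s$ for all $x$ near 1, and that the other two differ from $s$ at $x=1$. Then $P$ and $Q-s\,\partial_\lambda P$ have exactly one common root $\lambda(x)$. Their greatest common divisor, as polynomials in $\lambda$, is linear, so $\lambda(x)$ is a rational function of $x$. Since $P$ is monic, $\lambda(x)$ has no poles and is a {\it polynomial}. The equations $P=0$ and $Q=s\,\partial_\lambda P$ then hold along it identically. Hence $\lambda(x)$ is a simple eigenvalue with overlap $s$ for all real $x$, with finitely many exceptions.

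Apply this first to ${\cal H}=EHE$ and $y=u_3$, which is allowed because $|U_{e3}|$ differs from $|U_{\mu3}|$ and $|U_{\tau3}|$. It follows that $m_e^2(x)$ is a polynomial. First-order perturbation theory gives
\begin{equation}
x\,\frac{dm_\alpha^2}{dx}=2m_\alpha^2\,|k^\dagger\alpha|^2\qquad(\alpha=e,\mu,\tau).
\label{hf1}
\end{equation}
If $m_e^2(x)$ is constant, then $k^\dagger e=0$. If not, it takes every complex value as $x$ runs over the complex plane. Now $P=P_0(\lambda)+x^2P_1(\lambda)$, where $P_1$ has degree two because $H_{33}>0$. Dividing out the greatest common factor of $P_0$ and $P_1$ leaves coprime polynomials with $p_0(m_e^2)+x^2p_1(m_e^2)=0$. Any zero of $p_1$ would be a zero of $p_0$, so $p_1$ is constant and the common factor has degree two. This means that $m_\mu$ and $m_\tau$ do not depend on $x$, and Eq.~(\ref{hf1}) makes $k$ orthogonal to $\mu$ and $\tau$. In summary, $e$ is either orthogonal or parallel to $k$.

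Apply the remark next to ${\cal H}=(E{\cal M}_\nu E)(E{\cal M}_\nu E)^\dagger$ and $y=e$, which is allowed because $|U_{e3}|$ differs from $|U_{e1}|$ and $|U_{e2}|$. As $e$ is an eigenvector of $E$, both $P$ and $Q$ are even in $x$. So $m_3^2$ is a polynomial in $t=x^2$, and
\begin{equation}
t\,\frac{dm_3^2}{dt}=2m_3^2\,|k^\dagger u_3|^2 .
\label{hf2}
\end{equation}
The vector $u_3$ cannot become parallel to $k$ in any limit, since that would give $s=0$ or $s=1$. If $m_3=0$, then $u_3(x)\propto E^{-1}u_3(1)$, and the limit $x\to0$ forces $k^\dagger u_3=0$. Otherwise, Eq.~(\ref{hf2}) shows that $2|k^\dagger u_3|^2$ tends to the degree of $m_3^2(t)$ as $t\to\infty$, so this degree is 0 or 1.

To exclude degree 1, note that for all real $t$, of either sign,
\begin{equation}
P=\det(\lambda-{\cal B}{\cal B}^*),\qquad {\cal B}={\cal M}_\nu\,{\rm diag}(1,1,t).
\end{equation}
At large negative $t$, a linear $m_3^2(t)$ would be a simple negative eigenvalue of ${\cal B}{\cal B}^*$. No such eigenvalue exists \cite{hj}. Indeed, if $\xi$ is the eigenvector of a simple real eigenvalue $\lambda$, then ${\cal B}\xi^*$ obeys the same eigenvalue equation, so ${\cal B}\xi^*=c\,\xi$ and $\lambda=|c|^2$. Hence $m_3$ is constant and $k^\dagger u_3=0$. Since $s\neq0$, $e$ is not parallel to $k$, so it is orthogonal to $k$. This completes the first step.

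In particular, none of $e,\mu,\tau$ is an invariant direction, because each overlaps $u_3$. With one doublet, every $g_L$ commutes with $H$ and all three would be invariant. We are left with two doublets.

The second step restricts the group. On the sphere of unit vectors $z^\dagger\vec\sigma z/z^\dagger z$, with $\vec\sigma$ the Pauli matrices, family transformations act as rotations and generalized $CP$ transformations as improper rotations \cite{geom}. Let $\Gamma\subset O(3)$ be the image of $G$. The kernel $K$ consists of the unitary elements for which $g_\phi$ is a phase. The cubic form $\det{\cal M}(z)$ is not identically zero, and its three zeros, counted with multiplicity, are points of the sphere permuted by $\Gamma$. Their vector sum is invariant, and it vanishes only if they form an equilateral triangle on a great circle. There are thus two possibilities:

(a) $\Gamma$ fixes a nonzero vector, so that $\Gamma\subset O(2)$.

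(b) $\Gamma$ fixes no such vector and lies in the symmetry group $S_3\times Z_2$ of the triangle. It then contains the rotation $r$ by $120^\circ$, for otherwise its order would divide 4 and it would fix a vertex. It also contains an element $r'$ which exchanges the two poles of the great circle.

We claim that $K$ acts on the lepton doublets by overall phases. Its elements commute with $H$, so they are diagonal in the basis $e,\mu,\tau$. Since $K$ is normal, $G$ permutes its joint eigenspaces. No flavor is an invariant direction, so if the claim fails there are three such eigenspaces, and some $g\in G$ permutes them cyclically. Replacing $g$ by $g^2$, we may take it unitary. The matrix ${\cal M}(z){\cal M}_l^{-1}$ commutes with $K$ and is therefore diagonal, which gives
\begin{equation}
H(z)={\rm diag}\big(|\ell_e(z)|^2,\ |\ell_\mu(z)|^2,\ |\ell_\tau(z)|^2\big)
\end{equation}
with linear forms $\ell_\alpha$. These are permuted cyclically by $g_\phi$, up to phases, so they have equal norms. They are not all proportional, since the masses differ. Being forms in two variables, they obey a relation $\sum_\alpha c_\alpha\ell_\alpha=0$, unique up to a factor, and the cyclic symmetry makes the three $|c_\alpha|$ equal. At the vacuum this implies $m_\tau\le m_e+m_\mu$, which is false. The claim follows. (The same obstruction appears for the groups scanned in \cite{scan}.)

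The third step locates the electron. In case (a) the unitary $g_L$ commute, because a closed group of rotations about one axis is the closure of the powers of one element. In case (b) there are at most six of them up to phases, too few to span the $3\times3$ matrices. By Burnside's theorem they have a common eigenvector in either case. This vector and its image under one antiunitary element, if there is any, span a $G$-invariant subspace of dimension one or two. That subspace or its orthogonal complement provides an invariant direction $k$. By the first step, the plane $W$ orthogonal to $k$ is spanned by $e$ and $u_3$ and contains no invariant direction. In particular
\begin{equation}
k^\dagger e=0,\qquad |k^\dagger\mu|=\cos\theta_{23},\qquad |k^\dagger\tau|=\sin\theta_{23}.
\label{k}
\end{equation}

Choose the phase of each $g_L$ so that $g_Lk=k$. Then $K$ acts trivially, and the $g_L$ represent $\Gamma$. In case (a) they are generated, up to closure, by one unitary operator $T$ and at most one antiunitary operator $X$, with $X^2=1$ and $XTX^{-1}=T^{-1}$. These relations imply that $X$ maps each eigenspace of $T$ to itself. If $\xi\in W$ is an eigenvector of $T$, then $\xi+X\xi$ gives an invariant direction in $W$. (Use $\xi$ itself if this sum vanishes or if there is no $X$.) This excludes case (a). It also excludes case (b) with $r_L=1$, because $\Gamma/\langle r\rangle\subset Z_2\times Z_2$ has generators of the same kind.

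The last step treats case (b) with $r_L\neq1$. If $r'$ is a rotation, it conjugates $r$ into $r^{-1}$. If it is improper, it commutes with $r$ and acts antiunitarily. Either way $r'_L$ exchanges the eigenspaces of $r_L$ with eigenvalues $\omega=e^{2\pi i/3}$ and $\omega^2$. We may therefore choose bases and phases with
\begin{equation}
r_L={\rm diag}(\omega,\omega^2,1),\qquad r_\phi={\rm diag}(\omega,\omega^2),\qquad
r_R={\rm diag}(\omega^2,\omega,1).
\end{equation}
The eigenvalues of $r_R$ follow from $r_LY_1=\omega Y_1r_R$, where $Y_1$ is invertible because the poles are not zeros of $\det{\cal M}(z)$. Eq.~(\ref{inv}) now gives
\begin{equation}
{\cal M}(z)=\begin{pmatrix}az_2&0&bz_1\\0&a'z_1&b'z_2\\cz_1&c'z_2&0\end{pmatrix}.
\end{equation}
The element $r'$ exchanges $H(1,0)$ with $H(0,1)$, and the first row with the second. Hence $|a'|=|a|$ and $|c'|=|c|$, so that at the vacuum $|H_{13}|=|H_{23}|=|acv_1v_2|$. These entries are nonzero, since $k$ is not an eigenvector of $H$ by Eq.~(\ref{k}). The electron has the form $e=(e_1,e_2,0)$, and the third row of $He=m_e^2e$ requires $|e_1|=|e_2|$. Writing $v^2=|v_1|^2+|v_2|^2$, we have
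\begin{equation}
m_e^2=|{\cal M}_l^\dagger e|^2\ge\tfrac12|a|^2v^2,\qquad m_\tau^2\ge H_{33}=|c|^2v^2,
\end{equation}
and therefore
\begin{equation}
k^\dagger H^2k-(k^\dagger Hk)^2=2|acv_1v_2|^2\le\tfrac12|ac|^2v^4\le m_e^2m_\tau^2 .
\end{equation}
By Eq.~(\ref{k}), the left side equals $(m_\tau^2-m_\mu^2)^2\sin^22\theta_{23}/4$. We conclude that
\begin{equation}
\sin2\theta_{23}\le\frac{2m_em_\tau}{m_\tau^2-m_\mu^2}\simeq5.8\times10^{-4},
\label{bound}
\end{equation}
which contradicts Eq.~(\ref{data}) and ends the proof.

The same proof applies with $u_1$ in place of $u_3$, since $|U_{e1}|$ also differs from the other entries of its row and column. The left side of Eq.~(\ref{bound}) becomes $2|U_{\mu1}U_{\tau1}|/(|U_{\mu1}|^2+|U_{\tau1}|^2)$, which exceeds $0.8$. Thus two doublets cannot fix $|U_{e1}|$ either. In particular they cannot enforce the trimaximal pattern TM$_1$, which has $|U_{e1}|^2=2/3$.

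\medskip

We return to the three-doublet model and its experimental signatures. The exchange (\ref{exch}), together with $L_1\leftrightarrow L_2$ and $l^c_1\to-l^c_1$, preserves the charged-lepton Yukawa couplings. The electron is odd under it, while $\mu$ and $\tau$ are even. The doublets therefore do not mediate $\mu\to e\gamma$ or $\mu\to3e$, unless neutrino Yukawa couplings or loops of singlets are involved.

Flavor does change between $\mu$ and $\tau$. Rephase $\phi_+=(\phi_1+\phi_2)/\sqrt2$ so that its vacuum expectation value is positive. Put $\tan\beta=\sqrt2|v_1|/v_0$ and $v^2=v_0^2+2|v_1|^2$. The doublet $\Phi=\cos\beta\,\phi_+-\sin\beta\,\phi_0$ has no vacuum expectation value, and Eq.~(\ref{lag}) gives its Yukawa matrix as
\begin{equation}
Y_\Phi=\frac1v\Big(\cot\beta-\frac{2\,kk^\dagger}{\sin2\beta}\Big){\cal M}_l ,
\end{equation}
where $k$ is the direction of $L_0$ and satisfies Eq.~(\ref{k}). This structure is of the type introduced for quarks in \cite{bgl}. Neglecting $m_\mu$ and the mixing of $\Phi$ with other scalars, each of its neutral components obeys
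\begin{equation}
\frac{\Gamma(\mu^+\tau^-)+\Gamma(\mu^-\tau^+)}{\Gamma(\tau^+\tau^-)}
=\frac{\sin^22\theta_{23}}{(\cos2\beta+\cos2\theta_{23})^2}.
\end{equation}
The corresponding ratio in Ref.~\cite{cfm} also depends on an unknown right-handed angle, which is absent here. The test requires the extra doublets to be within reach. In Eq.~(\ref{V0}) their squared masses are of order $\lambda_0w^2$, and they decouple for $w\gg v$.

Two ingredients of the model come from earlier work. Blum, Hagedorn and Lindner \cite{bhl} showed that two different reflections of a dihedral group determine one element of a mixing matrix (see also \cite{ld}). This idea was applied to the Cabibbo angle in \cite{bhh}, with six doublets and a numerical study of the vacuum. The protection of a vacuum alignment by a larger group, which acts unfaithfully on the leptons, is due to Babu and Gabriel \cite{bg} and was developed in \cite{hs}. The model of \cite{bg} gives $\theta_{13}=0$. Among models with realistic $\theta_{13}$, that of \cite{gl} obtains TM$_1$ with four doublets and soft breaking, and leaves $\theta_{13}$ free. That of \cite{kr} obtains $\sin\theta_{13}=\sin(\pi/12)/\sqrt3$ with flavons and higher-dimensional operators. We know of no earlier model that fixes the observed $\theta_{13}$ with three doublets, an exact symmetry and only renormalizable terms, while leaving every other lepton parameter free.

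Our results have definite limits. The lower bound of three doublets does not cover vector-like charged leptons or higher-dimensional operators, and it does not forbid relations between $\theta_{13}$ and mass ratios. In the model, the integer $n$ is chosen from the data, and we have not computed the loop corrections to Eq.~(\ref{result}). The singlet sector contains $3n+5$ real scalars and $n+4$ fermions, and we do not claim that it is minimal. Its domain walls and stable particles would have to be diluted, for example by inflation.

Quarks require no further doublet. Since $\phi_0$ is invariant under $G$, they may all be taken invariant. Eq.~(\ref{klein}) then lets them couple to $\phi_0$ alone, with arbitrary masses and mixing and no flavor-changing neutral couplings at tree level.

To summarize, two Higgs doublets can enforce $\theta_{13}=0$, but in the class of theories considered no symmetry allows them to fix the observed value. Three doublets are enough. A finite group then gives $\theta_{13}=\pi/21$ throughout an open set of couplings, with $\theta_{23}$ arising from the charged leptons, $\theta_{12}$ from the neutrinos, and all masses arbitrary. The value $\sin^2\theta_{13}=0.02221$ can be checked by more precise reactor measurements.

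\end{document}
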